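# A large probability Nekhoroshev theorem for the defocusing NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing nonlinear Schrödinger equation with initial data drawn from the Gibbs measure at large inverse temperature $\beta$. On the circle we prove that, with large probability, $\sum_k|\psi_k|^4$ is almost constant for times $e^{c\beta}$. It follows that the system has infinitely many metastable states and cannot reach equilibrium before that time. For every $r$, we also prove that all the actions are almost constant for times $\beta^r$ if their initial values lie in a suitable open dense set, whose probability stays bounded away from zero. On the two dimensional torus we prove that the resonant part of the Wick ordered potential energy is almost constant for times $e^{\beta^\varsigma}$, for every $\varsigma<1/3$. No external parameter is used.

## 1 Introduction and statement of the main results

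This paper deals with the time that the defocusing NLS needs in order to forget a typical low temperature initial datum. Bambusi, Maiocchi and Turri [BMT] showed that, with large Gibbs probability, each action of the linearized system is almost constant up to times $\beta^{2+1/10}$. Here we reach the exponential time scales of Nekhoroshev theory, for the same equation and the same measure. We also treat the two dimensional torus.

We begin with the equation
$$i\dot\psi=-\Delta\psi+F'(|\psi|^2)\psi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z,\tag{1.1}$$
where $F(y)=\sum_{j=2}^qc_jy^j$ is nonnegative for $y\ge0$ and $c_2\ne0$. Tori carry the normalized Lebesgue measure. We write $\psi=\sum_k\psi_ke^{ikx}$ and $\langle k\rangle=(1+|k|^2)^{1/2}$, and we set
$$H_2=\sum_k|k|^2|\psi_k|^2,\qquad P=\int F(|\psi|^2)\,dx,\qquad M=\sum_k|\psi_k|^2,\qquad Q=\sum_k|\psi_k|^4 .$$
The Hamiltonian is $H_2+P$, and the mass $M$ is conserved.

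Let $\gamma$ be the law of $\sum_kg_k\langle k\rangle^{-1}e^{ikx}$, where the $g_k$ are independent complex Gaussians with $\mathbb E|g_k|^2=1$. Let $\mu_{g,\beta}$ be its image under multiplication by $\beta^{-1/2}$. The Gibbs measure is the probability measure
$$d\mu_\beta\propto e^{-\beta P}d\mu_{g,\beta}.$$
Up to normalizations, this is the measure of [BMT]. Almost every datum has a global solution in $C(\mathbb R;H^s)$ for all $s<1/2$, and the flow preserves $\mu_\beta$ [Bou94].

Our main result is the following.

**Theorem 1.1.** *There exist $\beta_*,c,C>0$ with the following property. For any $R\ge1$ and any $\beta\ge\beta_*R$ there is a measurable set $\mathcal J$ with $\mu_\beta(\mathcal J^c)\le Ce^{-R/2}$ such that, if $\psi(0)\in\mathcal J$, then*
$$|Q(\psi(t))-Q(\psi(0))|\le C\,(R/\beta)^{5/2}\qquad\forall\,|t|\le e^{c\beta/R}.\tag{1.2}$$

*Remark 1.* Both $Q$ and its standard deviation are of order $\beta^{-2}$. For fixed $R$, the relative variation of $Q$ is therefore $O(\beta^{-1/2})$ over a time exponential in $\beta$.

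**Corollary 1.2.** *Let $0<\eta_1\le1/5$ and $\eta_2>0$. There is $c>0$ such that, for $\beta$ large and for all data outside a set of measure $\eta_2$, the following holds for every $k$:*
$$|\psi_k(0)|^2\ge(1-\eta_1)M\quad\Longrightarrow\quad|\psi_k(t)|^2\ge(1-2\eta_1)M\qquad\forall\,|t|\le e^{c\beta}.$$

*Remark 2.* The sets $\mathcal C_k=\{|\psi_k|^2\ge(1-\eta_1)M\}$ are disjoint, and $\mu_\beta(\mathcal C_k)\to\gamma(\mathcal C_k)>0$. They cannot be told apart by the mass and the momentum. Indeed, translating $(|\psi_{k-l}|^2,|\psi_k|^2,|\psi_{k+1}|^2)$ in the direction $(1,-l-1,l)$ preserves both quantities, and for $l$ large it carries a subset of $\mathcal C_k$ of positive measure into $\mathcal C_{k+1}$. Thus, for any given $k$, the time average of $|\psi_k|^2$ does not approach a function of mass and momentum before a time $e^{c\beta}$, with $c=c(k)>0$.

The next result controls all the actions at once, to any order. Let $I=(\beta|\psi_k|^2)_{k\in\mathbb Z}$ be the sequence of rescaled actions. It belongs to the cone $\ell^2_+$ of nonnegative sequences in $\ell^2$.

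**Theorem 1.3.** *Let $r\ge1$ be an integer, let $a>0$, and let $\xi$ be a finitely supported sequence of nonnegative integers. For $\beta$ large there is a measurable set $\mathcal I$ with $\mu_\beta(\mathcal I^c)\le\beta^{-r}$ such that, if $\psi(0)\in\mathcal I$ and $\|I(0)-a\xi\|_{\ell^2}\le a/(24r)$, then*
$$\|I(t)-a\xi\|_{\ell^2}^2\le\|I(0)-a\xi\|_{\ell^2}^2+\beta^{-1/3}\qquad\forall\,|t|\le\beta^r.$$

**Corollary 1.4.** *For any $r\geq1$ and $\eta>0$ there is an open dense set $\mathcal O\subset\ell^2_+$, independent of $\beta$, such that $\lim_{\beta\to\infty}\mu_\beta(I(0)\in\mathcal O)>0$ and*
$$\lim_{\beta\to\infty}\mu_\beta\Big(I(0)\in\mathcal O,\ \sup_{|t|\le\beta^r}\|I(t)-I(0)\|_{\ell^2}>\eta\Big)=0 .$$

*Remark 3.* The probability of $\mathcal O$ is not claimed to be close to one, so these results do not contain the theorem of [BMT]. We do not expect that theorem, which is uniform in $k$, to extend to all powers of $\beta$. Heuristically, a mode of size $K$ takes part in about $K^2$ sextic resonances of relative width $\beta^{-1/2}K^{-1}$, and these overlap when $K\gg\beta^{1/2}$. We do not prove this. We also leave open whether a fixed action is conserved for all polynomial times with probability close to one.

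We come to $\mathbb T^2$, where the Gibbs measure lives on distributions. Fix $q\ge2$ and consider the Wick ordered equation of degree $2q-1$ at inverse temperature $\beta$. In the variable $u=\beta^{1/2}\psi$, the equation and its Gibbs measure are
$$i\dot u=-\Delta u+\lambda:\!|u|^{2q-2}u\!:\,,\qquad d\nu_\beta\propto e^{-\lambda V}d\gamma,\qquad V=\frac1q\int:\!|u|^{2q}\!:dx,\tag{1.3}$$
where $\lambda=\beta^{1-q}$ and $\gamma$ is now defined with $k\in\mathbb Z^2$. The global flow preserving $\nu_\beta$ was constructed by Bourgain [Bou96] for $q=2$, and by Deng, Nahmod and Yue [DNY] for all $q$. Define
$$V^{\rm res}(u)=\frac1{2\pi}\int_0^{2\pi}V(e^{it\Delta}u)\,dt\ \in L^2(\gamma).$$

**Theorem 1.5.** *Let $0<\varsigma<\frac{q-1}{2q-1}$ and $b=q-1-\varsigma(2q-1)$. There exist $\beta_*,C>0$ such that for $\beta\ge\beta_*$ the solutions of (1.3) satisfy*
$$\int\big|V^{\rm res}(u(t))-V^{\rm res}(u(0))\big|\,d\nu_\beta\le C\beta^{-b}\qquad\forall\,|t|\le e^{\beta^\varsigma}.$$

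*Remark 4.* The random variable $V^{\rm res}$ does not depend on $\beta$. It is not a function of the renormalized mass, nor even of the actions. Indeed, its conditional expectation given the modes $\langle k\rangle\le2$ is a polynomial containing the monomial $|u_{(0,0)}|^{2q-4}u_{(1,0)}u_{(0,1)}\bar u_{(0,0)}\bar u_{(1,1)}$. So Theorem 1.5 excludes thermalization before the time $e^{\beta^\varsigma}$.

Exponentially long stability for (1.1) was proved by Bambusi [Bam97, Bam99] and Pöschel [Pö], for finite energy data close to finite dimensional tori. They exploit the periodicity of the linear flow and the convexity of $Q$, as in Lochak's method [Loc]. Theorem 1.3 rests on the same two ideas. Exponentially accurate averaging for the NLS in Sobolev algebras is developed in [CCMM]. For small smooth data much more is known [Bou00, BFG, BP]. All these results concern sets of zero Gibbs measure.

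Below the energy space, Bernier, Grébert and Robert [BGR] control the actions of the quintic NLS in $H^{2/5+}$ for arbitrary polynomial times, using an external potential to remove the resonances. Adiabatic invariants with stretched exponential lifetime in Gibbs measure were found for the Klein–Gordon lattice by Carati and Maiocchi [CM]; see also [GPP]. Their scheme is the model for our proof of Theorem 1.5. We know of no previous result beyond polynomial times for Gibbs data of the non-integrable NLS, in either dimension.

We now describe the proofs. Gibbs data on the circle belong to no Sobolev algebra, so the nonlinearity is an unbounded vector field and the usual exponential normal form is not available. We work instead with the time $2\pi$ map. By Strichartz estimates it is analytic and close to the identity in $H^s$, for $s<1/2$ close to $1/2$. With a suitable norm, its distance from the identity is governed by the mass alone, as long as the $H^s$ norm stays below a fixed constant. Invariance of the measure guarantees the latter condition for a time $e^{c\beta}$.

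Analytic symplectic maps close to the identity have an invariant up to exponentially small errors [Nei, BG, KP]. We prove the Banach space version that we need by the discrete averaging of Gelfreich and Vieiro [GV].

On $\mathbb T^2$ we construct instead a formal integral for the system truncated at frequency $N\approx e^{2\beta^\varsigma}$, with estimates that lose only powers of $\log N$. The remaining modes are independent of this integral under $\gamma$, and this makes their effect smaller by a factor $N^{-1}$.

## 2 Preliminaries

The constants $c,C$ may change from line to line. They never depend on $\beta$, $R$, $\epsilon$, $N$ or $n$. The following lemma is proved in Appendix A.

**Lemma 2.1.** *On $\mathbb T$, for $\beta\ge1$, one has $\mu_\beta\le e^{C/\beta}\mu_{g,\beta}$. Moreover, for $0\le s<1/2$ and $R>0$,*
$$\mu_\beta\big(\|\psi\|_{H^s}^2>R/\beta\big)\le C_se^{-R/2}.$$

In particular, the total variation distance between $\mu_\beta$ and $\mu_{g,\beta}$ tends to zero.

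We complexify (1.1), treating $(\psi,\bar\psi)$ as a pair $y=(u,v)$ of independent functions:
$$i\dot u=-\Delta u+F'(uv)u,\qquad -i\dot v=-\Delta v+F'(uv)v.\tag{2.1}$$
Put $s_0=\frac12-\frac1{48q}$. Given $s\in[s_0,\frac12)$ and $0<\epsilon\le1$, let $E$ be the space $H^s\times H^s$ with the norm
$$\|y\|=\|w(k)u_k\|_{\ell^2}+\|w(k)v_k\|_{\ell^2},\qquad w(k)=\epsilon^{-1}+\langle k\rangle^s.$$
Let $B_\rho$ be its open ball of radius $\rho$. Note that
$$\|\psi\|_{L^2}\le\epsilon/5\ \text{ and }\ \|\psi\|_{H^s}\le1/5\quad\Longrightarrow\quad(\psi,\bar\psi)\in B_1.\tag{2.2}$$
We denote by $U(t)=(e^{it\Delta},e^{-it\Delta})$ the linear flow, so that $U(2\pi)={\rm id}$.

**Lemma 2.2.** *There exist $\epsilon_0,C>0$, depending on $s$, such that for $\epsilon\le\epsilon_0$ and $y_0\in B_3$ the system (2.1) has a solution $y\in C([-2\pi,2\pi];E)$ with $y(0)=y_0$. It depends holomorphically on $y_0$ and satisfies*
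$$\sup_t\|y(t)-U(t)y_0\|\le C\epsilon^2,\qquad \|y-U(t)y_0\|_{L^4_{t,x}}\le C\epsilon^3,\tag{2.3}$$
$$\|y\|_{L^4_{t,x}}\le C\epsilon,\qquad\|y\|^p_{L^p_{t,x}}\le C\epsilon^5\quad(6\le p\le4q).\tag{2.4}$$

The proof, in Appendix B, is a contraction in Bourgain spaces. For $y_0=(\psi,\bar\psi)$ it gives the usual solution of (1.1). Taking $\epsilon=\epsilon_0$ and applying the Schwarz lemma, we get, for data small in $H^s$,
$$\sup_{|t|\le2\pi}\|\psi(t)\|_{H^s}\le C\|\psi(0)\|_{H^s}.\tag{2.5}$$

On $\mathbb T^2$, for $N$ dyadic, let $u_N$ be the projection of $u$ on the modes $\langle k\rangle\le N$. Let $\sigma=\sum_{\langle k\rangle\le N}\langle k\rangle^{-2}\sim\log N$ be the variance of $u_N(x)$. The Wick powers of a complex Gaussian $z$ of variance $\sigma$ are defined by
$$e^{tz+t'\bar z-\sigma tt'}=\sum_{j,l\ge0}\frac{t^jt'^l}{j!\,l!}:\!z^j\bar z^l\!:\,.\tag{2.6}$$
Put $V_N=\frac1q\int:\!|u_N|^{2q}\!:dx$ and $H_N=H_2+\lambda V_N$. The flow of $H_N$ preserves the measure $d\nu_{\beta,N}\propto e^{-\lambda V_N}d\gamma$. We use two known facts.

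* One has $\|V-V_N\|_{L^2(\gamma)}\le CN^{-1/2}$ and $\sup_N\|e^{-V_N}\|_{L^2(\gamma)}<\infty$ [OT, Propositions 1.1 and 1.2].
* For almost every datum and every $t$, the solutions of the truncated systems converge, as distributions, to $u(t)$. The limiting flow preserves $\nu_\beta$ [DNY, Theorem 1.3]. This is stated there for $\beta=1$; the value of $\beta$ plays no role.

Since $V_N$ has zero mean, Jensen's inequality gives $d\nu_{\beta,N}/d\gamma\le1+e^{-V_N}$ for $\beta\ge1$. Hence these densities converge in $L^1(\gamma)$ to $d\nu_\beta/d\gamma$, and
$$\int|f|\,d\nu_{\beta,N}+\int|f|\,d\nu_\beta\le C\|f\|_{L^2(\gamma)}.\tag{2.7}$$

## 3 Polynomials with action dependent coefficients

In this section the dimension is $1$ or $2$, and $I_k=|u_k|^2$. We use the bracket
$$\{f,g\}=-i\sum_k\big(\partial_{u_k}f\,\partial_{\bar u_k}g-\partial_{\bar u_k}f\,\partial_{u_k}g\big),\qquad L_fg=\{f,g\},$$
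so that $\dot f=\{f,H\}$ along the flow of a Hamiltonian $H$.

A *multi-index of order $j$* is a list $\mathbf k=(k_1,\dots,k_j;l_1,\dots,l_j)$ of wave numbers with $\sum k_i=\sum l_i$. Denoting by $e_k$ the unit sequences, we associate with it
$$z_{\mathbf k}=\prod_iu_{k_i}\bar u_{l_i},\qquad m(\mathbf k)=\sum_i(e_{k_i}-e_{l_i}),\qquad\Omega(\mathbf k)=\sum_i(|k_i|^2-|l_i|^2)\in\mathbb Z .$$
For a function $h$ of the actions,
$$\{z_{\mathbf k},h(I)\}=-i\,(m(\mathbf k)\cdot\nabla h)\,z_{\mathbf k},\qquad\text{and in particular}\qquad\{z_{\mathbf k},H_2\}=-i\Omega(\mathbf k)z_{\mathbf k}.\tag{3.1}$$

Let $\mathcal P_j$ be the space of sums $f=\sum f_{\mathbf k}z_{\mathbf k}$ over multi-indices of order $j$, with bounded constant coefficients. As in [BMT], its norm $|||f|||$ is the supremum of the moduli of the symmetrized coefficients. We write $f^{\rm res}$ for the part of $f$ with $\Omega=0$, which is the average of $f$ along the linear flow.

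**Lemma 3.1.** *If $f\in\mathcal P_j$ and $g\in\mathcal P_l$, then $\{f,g\}\in\mathcal P_{j+l-1}$ and $|||\{f,g\}|||\le2jl\,|||f|||\,|||g|||$.*

*Proof.* Each half of the bracket is $jl$ times a sum in which one index of $f$ is contracted with one index of $g$. By the momentum condition, the contracted index is determined by the remaining ones. ∎

For the rest of the section the dimension is $1$, and $\mathcal U$ is an open ball of the real space $\ell^\infty$.

**Definition 3.2.** $\mathcal A_j$ is the class of sums $\sum f_{\mathbf k}(I)z_{\mathbf k}$, over multi-indices of order at most $j$, such that each $f_{\mathbf k}$ is a smooth function of finitely many actions, and its Fréchet derivatives of any fixed order $\geq 0$ are bounded on $\mathcal U$ uniformly in $\mathbf k$.

**Lemma 3.3.** *One has $\{\mathcal A_j,\mathcal A_l\}\subset\mathcal A_{j+l}$. If $f\in\mathcal A_j$ and $s\ge\frac12-\frac1{2j}$, then for $I\in\mathcal U$*
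$$\sum_{\mathbf k}|f_{\mathbf k}(I)z_{\mathbf k}|\le C(1+\|u\|_{H^s})^{2j}.\tag{3.2}$$

*Proof.* By (3.1),
$$\{f_{\mathbf k}z_{\mathbf k},g_{\mathbf l}z_{\mathbf l}\}=f_{\mathbf k}g_{\mathbf l}\{z_{\mathbf k},z_{\mathbf l}\}-i\big(f_{\mathbf k}\,m(\mathbf k)\cdot\nabla g_{\mathbf l}-g_{\mathbf l}\,m(\mathbf l)\cdot\nabla f_{\mathbf k}\big)z_{\mathbf k}z_{\mathbf l}.$$
The vectors $m$ are bounded in $\ell^\infty$. As in Lemma 3.1, each resulting multi-index comes from a bounded number of pairs $(\mathbf k,\mathbf l)$. This proves the first claim.

The sum of $|z_{\mathbf k}|$ over multi-indices of order $j$ equals $\|\sum_k|u_k|e^{ikx}\|_{L^{2j}}^{2j}$. So (3.2) follows from the Sobolev embedding. ∎

The proof also shows that $m$, and hence $\Omega$, is additive under brackets. At a trigonometric polynomial, only finitely many terms contribute to an iterated bracket. The usual algebraic identities therefore hold there, and they extend to $H^s$ by (3.2) and dominated convergence.

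## 4 Construction of the adiabatic invariants

### 4.1 The period map

The following lemma is proved in Appendix B.

**Lemma 4.1.** *Let $E$ be a complex Banach space with an antisymmetric bilinear form $\omega$ such that $|\omega(y,y')|\le\|y\|\|y'\|$. Let $\Phi={\rm id}+\varphi:B_3\to E$ and $S:B_3\to\mathbb C$ be holomorphic, with $\|\varphi\|,|S|\le\delta\le1/6$ and*
$$dS(y)h=\tfrac12\omega(\Phi(y),d\Phi(y)h)-\tfrac12\omega(y,h).\tag{4.1}$$
*Then there is a function $\Psi$ on $B_2$ such that*
$$\big|\Psi(y)-S(y)+\tfrac12\omega(y,\varphi(y))\big|\le6\delta^2\ \text{ on }B_2,\qquad|\Psi\circ\Phi-\Psi|\le17e^{-1/(6\delta)}\ \text{ on }B_1 .$$

From now on $E$ is the space of Section 2 with $s=s_0$, and $\Phi$ is the time $2\pi$ map of (2.1).

**Lemma 4.2.** *For $\epsilon$ small enough there is a function $\Psi$ on $B_2$ such that $|\Psi\circ\Phi-\Psi|\le Ce^{-c/\epsilon^2}$ on $B_1$, and*
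$$\big|\Psi(\psi,\bar\psi)-(2M^2-Q)\big|\le C\epsilon^5\qquad\text{for }(\psi,\bar\psi)\in B_2 .$$

*Proof.* Define
$$\omega\big((u,v),(u',v')\big)=i\epsilon^{-2}\int(vu'-uv')\,dx,\qquad P(y)=\int F(uv)\,dx.$$
The form $\omega$ has norm at most one and is invariant under $U(t)$.

Let $y(t)$ be the solution with datum $y_0\in B_3$, and put $\tilde y(t)=U(-t)y(t)$. Then $\tilde y(2\pi)=\Phi(y_0)$. Since $H^s\subset L^{4q}$, the curve $\tilde y$ belongs to $C^1([0,2\pi];L^2\times L^2)$, and it depends holomorphically on $y_0$ in this space. The equation (2.1) reads
$$\omega(h,\dot{\tilde y})=\epsilon^{-2}\,dP(y(t))\,U(t)h\qquad\text{for all }h\in E.\tag{4.2}$$

Define the action
$$S(y_0)=\int_0^{2\pi}\Big(\tfrac12\omega(\tilde y,\dot{\tilde y})-\epsilon^{-2}P(y)\Big)dt=\epsilon^{-2}\int_0^{2\pi}\!\!\int\big(uvF'(uv)-F(uv)\big)\,dx\,dt .$$
Let $\tilde h(t)$ be the derivative of $\tilde y(t)$ with respect to $y_0$ in the direction $h$. An integration by parts gives
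$$dS(y_0)h=\Big[\tfrac12\omega(\tilde y,\tilde h)\Big]_0^{2\pi}+\int_0^{2\pi}\Big(\omega(\tilde h,\dot{\tilde y})-\epsilon^{-2}dP(y)U(t)\tilde h\Big)dt .$$
The integral vanishes by (4.2), so (4.1) holds. By (2.3) and (2.4), Lemma 4.1 applies with $\delta=C\epsilon^2$.

It remains to identify the leading term. Since $\varphi(y_0)=\int_0^{2\pi}\dot{\tilde y}\,dt$, formula (4.2) gives
$$\epsilon^2\Big(S-\tfrac12\omega(y_0,\varphi)\Big)=-\int_0^{2\pi}P(y)\,dt+\frac12\int_0^{2\pi}dP(y)\big(y-U(t)y_0\big)\,dt .$$
By (2.4), $\|F'(uv)\|_{L^2_{t,x}}\le C\epsilon^2$. Together with (2.3) and Hölder's inequality, this shows that the last term is $O(\epsilon^6)$. For $y_0=(\psi,\bar\psi)$ the same estimates give
$$\int_0^{2\pi}P(y)\,dt=c_2\int_0^{2\pi}\!\!\int|e^{it\Delta}\psi|^4dx\,dt+O(\epsilon^5)=2\pi c_2(2M^2-Q)+O(\epsilon^5).$$
In the last step we used that $k_1+k_2=l_1+l_2$ and $k_1^2+k_2^2=l_1^2+l_2^2$ force $\{k_1,k_2\}=\{l_1,l_2\}$. Multiplying the function given by Lemma 4.1 by $-\epsilon^2/(2\pi c_2)$ concludes the proof. ∎

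### 4.2 Linear combinations of the actions

On $\mathbb T$, put $u=\beta^{1/2}\psi$ and $\lambda=1/\beta$. The Hamiltonian becomes
$$H=H_2+\sum_{j=1}^{q-1}\lambda^jP_j,\qquad P_j=c_{j+1}\int|u|^{2j+2}dx\in\mathcal P_{j+1}.$$
Let $r,a,\xi$ be as in Theorem 1.3, and define
$$A=\xi\cdot I,\qquad\mathcal U=\Big\{I:\|I-a\xi\|_{\ell^\infty}<\frac a{12r}\Big\}.$$

**Lemma 4.3.** *There exist $s\in[s_0,\frac12)$ and $p,C>0$ such that, for each $\lambda\le1$, there is a function $\tilde A$ on $\{u\in H^s:I\in\mathcal U\}$ with*
$$|\tilde A-A|\le C\lambda(1+\|u\|_{H^s})^p,\qquad\Big|\frac d{dt}\tilde A(u(t))\Big|\le C\lambda^{r+1}(1+\|u(t)\|_{H^s})^p.$$
*The second bound holds along any solution in $C_tH^s$, as long as $I(t)\in\mathcal U$.*

*Proof.* We compute with formal series in $\lambda$.

*Step 1.* We find $\chi=\sum_{j=1}^r\lambda^j\chi_j$, with $\chi_j\in\mathcal P_{j+1}$, such that
$$e^{L_\chi}H=H_2+\lambda Z_1+\dots+\lambda^rZ_r\mod\lambda^{r+1},\qquad Z_j=Z_j^{\rm res}\in\mathcal P_{j+1}.$$
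The coefficient of $\lambda^j$ on the left is $\{\chi_j,H_2\}+G_j$, where $G_j\in\mathcal P_{j+1}$ depends only on $\chi_1,\dots,\chi_{j-1}$. Since nonzero values of $\Omega$ have modulus at least one, we can solve $\{\chi_j,H_2\}=G_j^{\rm res}-G_j$ in $\mathcal P_{j+1}$.

In particular $Z_1=P_1^{\rm res}=c_2(2M(u)^2-Q(u))$. By (3.1),
$$\{f_{\mathbf k}(I)z_{\mathbf k},Z_1\}=2ic_2\,(m(\mathbf k)\cdot I)\,f_{\mathbf k}(I)z_{\mathbf k}.\tag{4.3}$$

*Step 2.* We find $\tilde\chi=\sum_{j=1}^{r-1}\lambda^j\tilde\chi_j$, with $\tilde\chi_j\in\mathcal A_{3j}$ containing only terms with $\Omega=0$, such that
$$e^{L_{\tilde\chi}}(Z_1+\lambda Z_2+\dots+\lambda^{r-1}Z_r)=Z_1+\sum_{j=1}^{r-1}\lambda^jY_j\mod\lambda^r,\qquad\{Y_j,A\}=0.$$
The coefficient of $\lambda^j$ on the left is $\{\tilde\chi_j,Z_1\}+\tilde G_j$, where $\tilde G_j$ depends only on $\tilde\chi_1,\dots,\tilde\chi_{j-1}$. We have $Z_{l+1}\in\mathcal A_{3l}$ for $l\ge1$, and by (4.3) the bracket with $Z_1$ preserves $\mathcal A_{3l}$. So $\tilde G_j\in\mathcal A_{3j}$ by Lemma 3.3, and all its terms have $\Omega=0$ and $\|m\|_{\ell^1}\le6r$.

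If $m\cdot\xi\ne0$, then on $\mathcal U$
$$|m\cdot I|\ge a-6r\cdot\frac a{12r}=\frac a2 .$$
Division by $m\cdot I$ thus preserves the class, and (4.3) lets us choose $\tilde\chi_j$ so as to remove all such terms. The remaining terms commute with $A$, by (3.1).

*Step 3.* Since $\{\tilde\chi,H_2\}=0$, the series $e^{L_{\tilde\chi}}e^{L_\chi}H$ commutes with $A$ modulo $\lambda^{r+1}$. Let $\tilde A=A+\sum_{j=1}^r\lambda^jA_j$ be the truncation of $e^{-L_\chi}e^{-L_{\tilde\chi}}A$, and put $A_0=A$. Then
$$\{\tilde A,H\}=\sum_{j\le r,\ j+l>r}\lambda^{j+l}\{A_j,P_l\}.$$
All the functions $A_j$ and $\{A_j,P_l\}$ lie in one class $\mathcal A_d$. We choose $s$ so that (3.2) applies to this class.

By additivity of $\Omega$, the coefficients of $A_j$ stay bounded when multiplied by $\Omega$, since this is true for $A$, $\chi_l$ and $\tilde\chi_l$. Hence $\tilde A(u(t))$ can be differentiated term by term, and its derivative is $\{\tilde A,H\}$. Both bounds now follow from (3.2). ∎

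### 4.3 A formal integral in dimension two

Here all polynomials depend only on the modes $\langle k\rangle\le N$. For $f=\sum_{j\le d}f^{(j)}$ with $f^{(j)}\in\mathcal P_j$, we say that $f$ has order at most $d$, and we set
$$\|f\|_\sigma=\sum_j\sigma^j|||f^{(j)}|||.$$
By (2.6), $\|V_N\|_\sigma\le C\sigma^q$. If $f$ and $g$ have orders at most $d$ and $d'$, Lemma 3.1 gives
$$\|\{f,g\}\|_\sigma\le2dd'\sigma^{-1}\|f\|_\sigma\|g\|_\sigma.\tag{4.4}$$

**Lemma 4.4.** *There are real polynomials $\Theta_j$, $j\ge1$, of order at most $d_j=j(q-1)+1$, such that*
$$\Theta_1=V_N^{\rm res},\qquad\{\Theta_{j+1},H_2\}+\{\Theta_j,V_N\}=0,\qquad\|\Theta_j\|_\sigma\le C\sigma^q(Cj\sigma^{q-1})^{j-1}.$$

*Proof.* Fix $n$. Consider the series $f=\sum_{j=1}^n\lambda^jf_j$, taken modulo $\lambda^{n+1}$, with $f_j$ real and of order at most $d_j$. They form a Lie algebra, which we endow with the norm
$$[f]=\sum_jj\rho^j\|f_j\|_\sigma.$$
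Since $d_j\le qj$ and only the terms with $j+l\le n$ are kept, (4.4) gives
$$[\{f,g\}]\le K[f][g],\qquad K=2q^2n/\sigma .$$
Put $W=\lambda V_N$, and choose $\rho$ so that $[W]=1/(8K)$. Then $\rho^{-1}\le Cn\sigma^{q-1}$.

Given $Y$ with $Y^{\rm res}=0$, let $\chi$ solve $\{\chi,H_2\}=Y$ with $\chi^{\rm res}=0$. By (3.1), $[\chi]\le[Y]$. Moreover
$$e^{L_\chi}(H_2+W)=H_2+Y+G(Y),\qquad G(Y)=\sum_{p\ge1}\frac{L_\chi^pY}{(p+1)!}+e^{L_\chi}W .$$
If $[Y]\le2[W]$, then $L_\chi$ has norm at most $1/4$, and so
$$[G(Y)]\le(3e^{1/4}-2)[W]\le2[W].$$

The coefficient of $\lambda^j$ in $G(Y)$ depends only on $Y_1,\dots,Y_{j-1}$. Therefore the iteration $Y\mapsto G(Y)^{\rm res}-G(Y)$, started at $0$, reaches its unique fixed point in $n$ steps. This fixed point satisfies $[Y]\le2[W]$, and its coefficients do not depend on $n$. With $Z=G(Y)^{\rm res}$ we have $e^{L_\chi}(H_2+W)=H_2+Z$.

Define $\sum_j\lambda^j\Theta_j=e^{-L_\chi}Z$. This series commutes with $H_2+W$, because $Z$ commutes with $H_2+Z$. This gives the recursion. Its norm is at most $3[W]$, so $\|\Theta_j\|_\sigma\le3\rho^{1-j}\|V_N\|_\sigma$. Taking $n=j$ gives the stated bound. ∎

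## 5 Measure estimates

This section concerns $\mathbb T^2$. For a polynomial $f$ as in Section 4.3, put
$$h_f(x)=\sum_{\langle k\rangle\le N}\partial_{u_k}f\,e^{-ikx}.$$
The next two lemmas are proved in Appendix A.

**Lemma 5.1.** *If $f$ has order at most $d\geq1$, then for every $x$*
$$\|f\|_{L^4(\gamma)}\le(4d)^d\|f\|_\sigma,\qquad\|h_f(x)\|_{L^4(\gamma)}\le d(4d)^d\|f\|_\sigma .$$

**Lemma 5.2.** *If $f$ is real and $N'\ge N$, then*
$$\|\{f,V_{N'}-V_N\}\|_{L^2(\gamma)}\le C\sigma^qN^{-1}\sup_x\|h_f(x)\|_{L^4(\gamma)}.$$

We now fix the parameters. Let $\lambda=\beta^{1-q}$, $L=\beta^\varsigma$ and $n=\lceil L\rceil$, and let $N$ be the dyadic number in $[e^{2L},2e^{2L})$. Then $1\le\sigma\le CL$ and $\lambda L^{2q-1}=\beta^{-b}$. The adiabatic invariant is
$$\Theta=\sum_{j=1}^n\lambda^{j-1}\Theta_j.$$

**Lemma 5.3.** *For $\beta$ large and all $N'\ge N$,*
$$\|\Theta-V^{\rm res}\|_{L^2(\gamma)}\le C\beta^{-b},\qquad\|\{\Theta,H_{N'}\}\|_{L^2(\gamma)}\le CL^{2q}e^{-2L}.$$

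*Proof.* Since $d_j(4d_j)^{d_j}\le C^jj^{(j-1)(q-1)}$, Lemmas 4.4 and 5.1 give
$$\|\Theta_j\|_{L^4(\gamma)}+\|h_{\Theta_j}(x)\|_{L^4(\gamma)}\le C\sigma^q(Cj^q\sigma^{q-1})^{j-1}.$$
Put $\theta=C\lambda n^q\sigma^{q-1}$, with $C$ large. Then $\theta\le C\beta^{-b}$, so $\theta\le e^{-2}$ for $\beta$ large. Summing over $j$, we obtain $\|h_\Theta(x)\|_{L^4(\gamma)}\le C\sigma^q$ and
$$\|\Theta-V_N^{\rm res}\|_{L^2(\gamma)}\le C\lambda\sigma^{2q-1}\sum_{j\ge2}j^q\theta^{j-2}\le C\beta^{-b}.$$
Since $\gamma$ is invariant under the linear flow, $\|V^{\rm res}-V_N^{\rm res}\|_{L^2(\gamma)}\le CN^{-1/2}$. The first bound follows.

By Lemma 4.4,
$$\{\Theta,H_{N'}\}=\lambda^n\{\Theta_n,V_N\}+\lambda\{\Theta,V_{N'}-V_N\}.$$
The polynomial $\{\Theta_n,V_N\}$ has order at most $d_{n+1}$. By (4.4), its norm $\|\cdot\|_\sigma$ is at most $C\sigma^q(Cn\sigma^{q-1})^n$. By Lemma 5.1, the first term is then at most $C\sigma^q\theta^n\le C\sigma^qe^{-2L}$ in $L^2(\gamma)$. By Lemma 5.2, the second term is at most $C\sigma^{2q}N^{-1}$. ∎

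## 6 Proof of the main results

*Proof of Theorem 1.1.* Let $\epsilon=5(R/\beta)^{1/2}$, which is small if $\beta_*$ is large. Let $T=e^{c\beta/R}$, with $c\le1/100$ to be chosen. Define $\mathcal J$ as the set of data with a global solution such that
$$M\le R/\beta,\qquad\|\psi(2\pi n)\|_{H^{s_0}}\le1/5\quad\text{for all integers }|n|\le T.$$
By Lemma 2.1 and the invariance of $\mu_\beta$, if $\beta_*\ge50$ then
$$\mu_\beta(\mathcal J^c)\le Ce^{-R/2}+CTe^{-\beta/50}\le Ce^{-R/2}.$$

Let $\psi(0)\in\mathcal J$. By conservation of the mass and (2.2), the points $(\psi,\bar\psi)(2\pi n)$ with $|n|\le T$ lie in $B_1$. Lemma 4.2 then gives, for some $c'>0$,
$$|Q(\psi(2\pi n))-Q(\psi(0))|\le C\epsilon^5+CTe^{-c'/\epsilon^2}.$$
This is at most $C\epsilon^5$ if $c\le c'/50$.

For $|t|\le2\pi$, (2.3) shows that $\psi(2\pi n+t)$ lies within $C\epsilon^3$ of $e^{it\Delta}\psi(2\pi n)$ in $L^2$. The function $Q$ is invariant under the linear flow, and it is $C\epsilon^3$-Lipschitz on the $L^2$ ball of radius $\epsilon$. So $Q$ changes by $O(\epsilon^6)$ within one period, and (1.2) follows. ∎

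*Proof of Corollary 1.2.* By Lemma 2.1,
$$\mu_\beta\big(M<(R\beta)^{-1}\big)\le C\,\mathbb P(|g_0|^2<1/R)\le C/R.$$
Fix $R$ so large that this set and $\mathcal J^c$ together have measure less than $\eta_2$. Outside them, and for $\beta$ large, the right hand side of (1.2) is at most $\eta_1^2M^2$.

If $|\psi_k(0)|^2\ge(1-\eta_1)M$, then $Q(\psi(0))\ge(1-\eta_1)^2M^2$. Hence, for $|t|\le e^{c\beta/R}$,
$$\max_j|\psi_j(t)|^2\ge Q(\psi(t))/M\ge(1-2\eta_1)M>M/2 .$$
At most one mode can carry more than half of the mass. By continuity in time, it is always the mode $k$. ∎

*Proof of Theorem 1.3.* Take $s$ from Lemma 4.3. Let $\mathcal I$ be the part of the set $\mathcal J$ of Theorem 1.1, with $R=\log^2\beta$, on which
$$\|u(2\pi n)\|_{H^s}\le\log\beta\qquad\text{for all integers }|n|\le\beta^r.$$
For $\beta$ large, Lemma 2.1 and invariance give $\mu_\beta(\mathcal I^c)\le C\beta^re^{-\frac12\log^2\beta}\le\beta^{-r}$. On $\mathcal I$, (2.5) gives $\|u(t)\|_{H^s}\le C\log\beta$ for all $|t|\le\beta^r$.

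As long as $I(t)\in\mathcal U$ and $|t|\le\beta^r$, Lemma 4.3 shows that $A$ varies by at most $C\beta^{-1}\log^p\beta$. By Theorem 1.1, $Q(u)=\beta^2Q(\psi)$ varies by at most $C\beta^{-1/2}\log^5\beta$. Since
$$\|I-a\xi\|^2_{\ell^2}=Q(u)-2aA+a^2\|\xi\|_{\ell^2}^2,$$
the left hand side varies by at most $\beta^{-1/3}$ for $\beta$ large. Starting from distance at most $a/(24r)$, the point $I(t)$ therefore cannot reach the boundary of $\mathcal U$. So the estimate holds for all $|t|\le\beta^r$. ∎

*Proof of Corollary 1.4.* We may assume that $r$ is an integer. Let $\mathcal O$ be the union of the open balls of $\ell^2_+$ with centre $a\xi$ and radius $\min\{\eta/3,a/(24r)\}$, over all $\xi$ as in Theorem 1.3 and all $a=1,\frac12,\frac13,\dots$. The centres are dense.

The law of $I$ converges in total variation to that of $(|g_k|^2\langle k\rangle^{-2})_k$, which gives positive mass to every ball. Up to an arbitrarily small probability, $\mathcal O$ can thus be replaced by finitely many balls. Theorem 1.3 and the triangle inequality apply to each of them. ∎

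*Proof of Theorem 1.5.* Let $u^{N'}(t)$ be the flow of $H_{N'}$, with $N'\ge N$. By the invariance of $\nu_{\beta,N'}$, (2.7) and Lemma 5.3,
$$\int\big|\Theta(u^{N'}(t))-\Theta(u(0))\big|\,d\nu_{\beta,N'}\le|t|\int|\{\Theta,H_{N'}\}|\,d\nu_{\beta,N'}\le C|t|L^{2q}e^{-2L}.$$
For $|t|\le e^L$ this is at most $C\beta^{-b}$.

The function $\Theta$ is a polynomial in finitely many modes. Let $N'\to\infty$ along a subsequence for which the densities converge almost everywhere. By Fatou's lemma, the same bound holds for the flow of (1.3) and the measure $\nu_\beta$.

Finally, we replace $\Theta$ by $V^{\rm res}$ at the times $0$ and $t$. By the invariance of $\nu_\beta$, (2.7) and Lemma 5.3, this costs at most $C\beta^{-b}$. ∎

## A Lemmas on Gaussian and Gibbs measures

*Proof of Lemma 2.1.* We have $P\ge0$ and $\int P\,d\mu_{g,\beta}\le C\beta^{-2}$. By Jensen's inequality, $\int e^{-\beta P}d\mu_{g,\beta}\ge e^{-C/\beta}$, which gives the first claim. The second follows from Markov's inequality and
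$$\int e^{\frac\beta2\|\psi\|_{H^s}^2}d\mu_{g,\beta}=\prod_k\big(1-\tfrac12\langle k\rangle^{2s-2}\big)^{-1}<\infty .\qquad∎$$

*Proof of Lemma 5.1.* Every monomial in the $u_k,\bar u_k$ has nonnegative expectation under $\gamma$. Consider a sum, over ordered tuples of modes $\langle k\rangle\le N$, of products of $j$ factors $u_k$ and $j'$ factors $\bar u_l$, with coefficients of modulus at most one.

Its fourth absolute moment can only increase if all the coefficients, including the vanishing ones, are replaced by one. The sum then becomes $u_N(0)^j\,\overline{u_N(0)}^{\,j'}$, whose fourth absolute moment is $(2j+2j')!\,\sigma^{2j+2j'}$.

For $f\in\mathcal P_j$ this gives $\|f\|_{L^4(\gamma)}\le(4j\sigma)^j|||f|||$. In $h_f(x)$ the differentiated index is determined by the others. So $h_f(x)$ is a sum of the same kind, with $2j-1$ factors and coefficients bounded by $j|||f|||$. Summing over $j\le d$ and using $\sigma\ge1$ concludes the proof. ∎

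*Proof of Lemma 5.2.* Since $f$ is real and depends only on $u_N$,
$$\{f,V_{N'}-V_N\}=2\,{\rm Im}\int h_f\,\big(:\!u_{N'}^q\bar u_{N'}^{q-1}\!:-:\!u_N^q\bar u_N^{q-1}\!:\big)\,dx .$$
Write $u_{N'}=u_N+v$. The field $v$ is independent of $u_N$, and its covariance is the real function
$$G(x)=\sum_{N<\langle k\rangle\le N'}\langle k\rangle^{-2}e^{ikx}.$$
By (2.6), Wick powers of a sum of independent fields obey the binomial formula. The term containing no factor $v$ cancels. So the integral is a finite linear combination of terms
$$\int\phi:\!v^j\bar v^l\!:dx,\qquad \phi=h_f:\!u_N^{q-j}\bar u_N^{q-1-l}\!:\,,\qquad p=j+l\ge1.$$

Conditionally on $u_N$, the second moment of such a term is
$$j!\,l!\iint\phi(x)\overline{\phi(x')}\,G(x-x')^p\,dx\,dx'\le j!\,l!\,\|\phi\|_{L^2_x}^2\sup_k|\widehat{G^p}(k)|.$$
For $p=1$ the supremum is at most $N^{-2}$. For $p\ge2$, the Hausdorff–Young inequality bounds it by
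$$\|G\|_{L^p}^p\le\Big(\sum_{\langle k\rangle>N}\langle k\rangle^{-2p'}\Big)^{p/p'}\le CN^{-2}.$$

Finally, the Wick power appearing in $\phi(x)$ has $L^4(\gamma)$ norm at most $C\sigma^q$. By the Cauchy–Schwarz inequality,
$$\mathbb E\|\phi\|^2_{L^2_x}\le C\sigma^{2q}\sup_x\|h_f(x)\|^2_{L^4(\gamma)}.\qquad∎$$

## B Technical lemmas

### B.1 Proof of Lemma 2.2

Let $X^{\kappa,\theta}$ be the space on $\mathbb R\times\mathbb T$ with norm $\|\langle k\rangle^\kappa\langle\tau+k^2\rangle^\theta\hat u\|_{L^2_\tau\ell^2_k}$. Let $X_w^\theta$ be the same space with $w(k)$ in place of $\langle k\rangle^\kappa$. We use Bourgain's estimates [Bou93]
$$\|u\|_{L^4}\le C\|u\|_{X^{0,3/8}},\qquad\|u\|_{L^6}\le C_\kappa\|u\|_{X^{\kappa,5/8}}\quad(\kappa>0).$$
We also use the following standard facts [Tao, §2.6], whose constants do not depend on the weight $w$. The $X_w^{5/8}$ norm controls $\sup_t\|w(k)u_k(t)\|_{\ell^2}$. After a smooth cutoff in time, free solutions belong to $X_w^{5/8}$, and the Duhamel operator maps $X_w^{-3/8}$ to $X_w^{5/8}$.

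Suppose that $\|u\|_{X_w^{5/8}}\le1$. Then $\|u\|_{X^{0,5/8}}\le\epsilon$ and $\|u\|_{X^{s,5/8}}\le1$. Interpolating with $\kappa=s/11$, and using $H^s\subset L^{48q}$, we get
$$\|u\|_{L^4}\le C\epsilon,\qquad\|u\|_{L^6}\le C\epsilon^{10/11},\qquad\|u\|_{L^{48q}}\le C .$$
For $6\le p\le4q$, write $p=6\alpha+48q(1-\alpha)$. Then $\alpha\ge11/12$, and Hölder's inequality gives
$$\|u\|_{L^p}^p\le C\epsilon^{60\alpha/11}\le C\epsilon^5.\tag{B.1}$$
In particular, $\|u\|_{L^{4(j-1)}}^{2(j-1)}\le C\epsilon^2$ for $2\le j\le q$.

Now let $u_1,\dots,u_{2j-1}$ lie in the unit ball of $X_w^{5/8}$. The norms depend only on $|\hat u_i|$, so we may assume $\hat u_i\ge0$. We have $w(k\pm k')\le w(k)+w(k')$, and by duality $L^{4/3}\subset X^{0,-3/8}$. Therefore
$$\|u_1\bar u_2u_3\cdots u_{2j-1}\|_{X_w^{-3/8}}\le C\sum_i\|w(D)u_i\|_{L^4}\prod_{l\ne i}\|u_l\|_{L^{4(j-1)}}\le C\epsilon^2 .$$

Write (2.1) in Duhamel form, with a time cutoff equal to one on $[-2\pi,2\pi]$, and look for $u,\bar v\in X_w^{5/8}$. The nonlinear part is a sum of multilinear maps of $(u,v)$, each of norm $O(\epsilon^2)$. For $\epsilon$ small the Duhamel map is thus a contraction on a ball of fixed radius, uniformly in $y_0\in B_3$.

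Its fixed point is a uniform limit of polynomials in $y_0$, and hence is holomorphic. It differs from the free solution by $O(\epsilon^2)$ in $X_w^{5/8}$, which gives (2.3). The bounds (2.4) follow from the $L^4$ estimate and (B.1). ∎

### B.2 Proof of Lemma 4.1

Put $n=\lfloor1/(6\delta)\rfloor$ and $\mathsf Df=f\circ\Phi-f$. Define
$$\mathcal K=\sum_{j=1}^n\frac{(-1)^{j-1}}j\mathsf D^{j-1},\qquad\mathcal L=\mathsf D\mathcal K,\qquad X=\mathcal L\,{\rm id}=\mathcal K\varphi .$$
Here $X$ is the interpolating vector field of [GV]. We claim that, for every bounded holomorphic map $f$ from $B_3$ to a Banach space and every $y\in B_2$,
$$\|\mathcal Kf(y)-f(y)\|\le3\delta\|f\|_\infty,\qquad\|\mathcal Lf(y)-df(y)X(y)\|\le4e^{-1/(6\delta)}\|f\|_\infty.\tag{B.2}$$

To prove this, replace $\Phi$ by $\Phi_\zeta={\rm id}+\zeta\varphi$ with $\zeta\in\mathbb C$, and denote the corresponding objects by $\mathsf D_\zeta,\mathcal L_\zeta,X_\zeta$. For $|\zeta|\le1/(j\delta)$, the first $j$ iterates of $y$ stay in $B_3$. On this disc $\mathsf D_\zeta^jf(y)$ is holomorphic and bounded by $2^j\|f\|_\infty$. It vanishes to order $j$ at $\zeta=0$, because each application of $\mathsf D_\zeta$ produces a factor $\zeta$. By the Schwarz lemma, for $1\le j\le n$,
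$$\|\mathsf D^jf(y)\|\le(2j\delta)^j\|f\|_\infty\le2j\delta\,3^{1-j}\|f\|_\infty .$$
Summing over $j$ gives the first bound in (B.2).

Next, consider the following identity of formal series in $\zeta$:
$$f\Big(\sum_{j\ge0}\binom tj\mathsf D_\zeta^j{\rm id}(y)\Big)=\sum_{j\ge0}\binom tj\mathsf D_\zeta^jf(y).$$
For integer $t\ge0$, both sides equal $f(\Phi_\zeta^t(y))$. The coefficient of each power of $\zeta$ is a polynomial in $t$, so the identity holds for all $t$. Differentiating at $t=0$, we find
$$\mathcal L_\zeta f(y)-df(y)X_\zeta(y)=O(\zeta^{n+1}).$$
The Cauchy estimate gives $\|df(y)\|\le\|f\|_\infty$. So on the disc $|\zeta|\le1/(n\delta)$ the left hand side is bounded by $4\cdot2^{n+1}\|f\|_\infty$. By the Schwarz lemma, its value at $\zeta=1$ is at most $4(2n\delta)^{n+1}\|f\|_\infty$. Since $2n\delta\le1/3$ and $n+1>1/(6\delta)$, this proves (B.2).

We now define
$$\Psi(y)=\mathcal KS(y)-\tfrac12\omega(y,X(y)).$$
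The first bound in (B.2), applied to $S$ and to $\varphi$, gives the first assertion of the lemma.

For $y\in B_1$ we have $X(\Phi(y))=\mathcal L\Phi(y)$, and hence
$$\Psi(\Phi(y))-\Psi(y)=\mathcal LS(y)-\tfrac12\omega\big(\Phi(y),\mathcal L\Phi(y)\big)+\tfrac12\omega(y,X(y)).$$
Using (4.1) with $h=X(y)$, we rewrite the right hand side as
$$\big(\mathcal LS-dS\,X\big)(y)-\tfrac12\omega\big(\Phi(y),(\mathcal L\Phi-d\Phi\,X)(y)\big).$$
Since $\|\Phi(y)\|\le2$ and $\|\Phi\|_\infty\le4$, the second bound in (B.2) shows that its modulus is at most $4(\delta+4)e^{-1/(6\delta)}\le17e^{-1/(6\delta)}$. ∎
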